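\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}^{1,2}(\mathbb{R}^N)}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multiplicity for an equation with Dirac mass]{The exact range of multiplicity for a semilinear elliptic equation with Dirac mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-\Delta u=Vu^p+k\delta_0\quad\text{in }\R^N,\qquad \lim_{|x|\to\infty}u(x)=0,
\]
where $N\ge3$, $p>1$, $\frac{N-a_\infty}{N-2}<p<\frac{N-a_0}{N-2}$, and $V\not\equiv0$ is locally Lipschitz away from the origin with $0\le V\le c_1(|x|^{a_0}+|x|^{a_\infty})^{-1}$. Chen, Felmer and Yang found two solutions, classical away from the origin, for subcritical $p$ and small $k$. We prove that two such solutions exist for every $V$ and every $k$ below the extremal value $k^*$ if and only if
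\[
\tfrac{N+2-2a_\infty}{N-2}<p<\tfrac{N+2}{N-2},\qquad\text{or}\qquad N=3,\ p=5,\ a_\infty>0.
\]
In all other cases there is, for each $\e>0$, a weight for which the classical solution is unique whenever $k\le(1-\e)k^*$. We also decide exactly when uniqueness can hold on all of $(0,k^*)$, and we give the corresponding classification for radial solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of solutions of
\begin{equation}\tag{$P_k$}
\left\{
\begin{aligned}
&-\Delta u=Vu^p+k\delta_0\quad\text{in }\R^N,\\
&\lim_{|x|\to\infty}u(x)=0,
\end{aligned}
\right.
\end{equation}
where $N\ge3$, $p>1$, $k>0$, $\delta_0$ is the Dirac mass at the origin and $V$ is a nonnegative weight.

Problems with a superlinear source and a Dirac mass are solvable only up to an extremal value of the parameter, and below that value one expects two solutions. For $V\equiv1$ and $p<\frac N{N-2}$ this goes back to Lions \cite{L} in bounded domains, and Naito and Sato \cite{NS} treated the operator $-\Delta+1$ in the whole space. Problem $(P_k)$ was studied by Chen, Felmer and Yang \cite{CFY}, who obtained a minimal solution and, for subcritical $p$ and small $k$, a mountain pass solution. Ishige and Katayama \cite{IK} considered positive weights and more general measures. They proved existence and uniqueness at the extremal parameter under conditions of Joseph--Lundgren type. For a related problem in the half space, Katayama \cite{K} found a second solution near the extremal parameter.

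In the opposite direction, supercritical Dirichlet problems may have only one solution when the parameter is small \cite{JL,Sc}. The same can happen at the critical exponent in dimensions $N\ge6$ \cite{NS2}. Our aim is to find the exact boundary between these two behaviors for $(P_k)$.

Following \cite{CFY}, we call $u\ge0$ a \emph{weak solution} of $(P_k)$ if $u\in L^1_{\rm loc}(\R^N)$, $Vu^p\in L^1(\R^N)$, $\sup_{|x|>r}u\to0$ as $r\to\infty$, and
\[
\int_{\R^N}u(-\Delta\xi)\,dx=\int_{\R^N}Vu^p\xi\,dx+k\xi(0)\qquad\text{for all }\xi\in C_c^{1,1}(\R^N).
\]
A weak solution is \emph{classical} if it belongs to $C^2(\R^N\setminus\{0\})$. It is \emph{regular} if, in addition, $|x|^{N-2}u$ is bounded. We write $k^*=k^*(V)$ for the supremum of the $k$ for which a weak solution exists.

The exponents are always assumed to satisfy
\begin{equation}\label{p}
p>1,\qquad \frac{N-a_\infty}{N-2}<p<\frac{N-a_0}{N-2}.
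\end{equation}
We call $V$ \emph{admissible} if it is locally Lipschitz in $\R^N\setminus\{0\}$, is not identically zero, and satisfies
\begin{equation}\label{V}
0\le V(x)\le\frac{c_1}{|x|^{a_0}(1+|x|^{a_\infty-a_0})}
\end{equation}
for some $c_1>0$. The size of $c_1$ is irrelevant, because multiplying $V$ by a constant only rescales $u$ and $k$.

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$ and put $\G[f]=\Gamma*f$. Fix any constant $c_2$ with $\G[V\Gamma^p]\le c_2\Gamma$, and set
\[
k_p=\frac{p-1}{p}\,(c_2p)^{-\frac1{p-1}}.
\]
The main result of \cite{CFY} (Theorem 1.3; we use the numbering of the arXiv version) gives a second classical solution when $k<k_p$ and
\begin{equation}\label{sub}
\frac{N+2-2a_\infty}{N-2}<p<\frac{N+2}{N-2}.
\end{equation}
It is remarked there that all $k<k^*$ can be reached if moreover $p<\frac N{N-2}$, and the question whether $k_p<k^*$ is left open.

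We begin with the minimal solution and with that question.

\begin{theorem}\label{t1}
Let $V$ be admissible. Then $k_p<k^*<\infty$. For every $k\in(0,k^*)$, problem $(P_k)$ has a minimal weak solution $u_k$. It is regular, and
\[
u_k\le\big(k^{1-p}-(k^*)^{1-p}\big)^{-\frac1{p-1}}\,\Gamma .
\]
\end{theorem}

To describe what happens near $k^*$, put
\begin{equation}\label{not}
\nu=\frac{N-2}2,\quad \sigma=(N-2)p-N+a_\infty,\quad m=\frac{\min\{\sigma,2\}}{p-1},\quad q_*=p+\sqrt{p^2-p}.
\end{equation}
By \eqref{p} we have $\sigma>0$. The two inequalities in \eqref{sub} read $\nu(p-1)<\sigma$ and $\nu(p-1)<2$, so \eqref{sub} is equivalent to $\nu<m$. The weaker condition
\begin{equation}\label{JL}
\nu<q_*m
\end{equation}
is the Joseph--Lundgren condition of \cite{IK}, written in our notation.

\begin{theorem}\label{t2}
Let $V$ be admissible and assume \eqref{JL}. Then $(P_{k^*})$ has exactly one weak solution, and it is regular. Moreover, there is $k_*<k^*$ such that $(P_k)$ has a regular solution $u>u_k$ for every $k\in(k_*,k^*)$.
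\end{theorem}

For positive $V$, the assertion about $(P_{k^*})$ is due to Ishige and Katayama \cite[Theorem 1.2]{IK}. The second solution comes from the turning of the minimal branch, as in \cite{CR,K}.

The next two theorems are our main results. The first gives a second solution on the whole interval $(0,k^*)$, and it reaches the critical exponent.

\begin{theorem}\label{t3}
Let $V$ be admissible and assume that
\begin{equation}\label{S}
\text{either \eqref{sub} holds,}\qquad\text{or}\quad N=3,\ p=5,\ a_\infty>0.
\end{equation}
Then $(P_k)$ has a regular solution $u>u_k$ for every $k\in(0,k^*)$.

The same conclusion holds in every dimension if $p=\frac{N+2}{N-2}$ and $V$ attains its supremum at a point $x_0\neq0$ with
\begin{equation}\label{flat}
V(x_0)-V(x)=o\big(|x-x_0|^{\frac{N-2}2}\big)\quad\text{as }x\to x_0.
\end{equation}
\end{theorem}

The second shows that neither \eqref{S} nor \eqref{JL} can be relaxed.

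\begin{theorem}\label{t4}
$(i)$ Suppose that \eqref{S} fails. For every $\e\in(0,1)$ there is an admissible $V$ such that $u_k$ is the only classical solution of $(P_k)$ for all $k\in(0,(1-\e)k^*]$.

If $p>\frac{N+2}{N-2}$, or if $p=\frac{N+2}{N-2}$ and $N\ge6$, one can take $V\in C_c^\infty(\R^N\setminus\{0\})$. If $p=\frac{N+2}{N-2}$ and $N\ge4$, one can take a weight satisfying \eqref{flat} with $O$ in place of $o$.

$(ii)$ Suppose that \eqref{JL} fails. Then there is an admissible $V$ such that $(P_k)$ has exactly one classical solution for every $k\in(0,k^*)$, and none for $k\ge k^*$.
\end{theorem}

The range \eqref{p} is thus divided into three parts, with all borderline cases decided.
\begin{itemize}
\item If \eqref{S} holds, every weight has two classical solutions for all $k<k^*$.
\item If \eqref{JL} holds and \eqref{S} fails, every weight has two classical solutions on some interval $(k_*,k^*)$, but this interval can be an arbitrarily small part of $(0,k^*)$.
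\item If \eqref{JL} fails, some weight has no second classical solution for any $k$.
\end{itemize}
For example, let $N=3$, $p=2$ and $a_0=0$. The three cases are then $a_\infty>\frac32$, $\frac{6-\sqrt2}4<a_\infty\le\frac32$ and $1<a_\infty\le\frac{6-\sqrt2}4$. For $p=\frac{N+2}{N-2}$ and $a_\infty>0$, Theorems \ref{t3} and \ref{t4} show that all admissible $C^2$ weights have two classical solutions on $(0,k^*)$ if and only if $N\le5$.

No symmetry and no pointwise bound is imposed on the solutions in Theorem \ref{t4}. When $p<\frac N{N-2}$, every weak solution is classical \cite[Proposition 3.1]{CFY}, so the uniqueness holds among all weak solutions. For larger $p$ the theorem says nothing about weak solutions with further singularities.

For radial weights, \cite[Theorem 1.4]{CFY} gives a second radial solution when $k<k_p$ and $p>\frac{N+2-2a_\infty}{N-2}$. In this class the classification is obtained by replacing $m$ with $\frac\sigma{p-1}$.

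\begin{theorem}\label{t5}
$(i)$ If $p>\frac{N+2-2a_\infty}{N-2}$, then for every radial admissible $V$ and every $k\in(0,k^*)$ there is a radial regular solution $u>u_k$. Otherwise, for every $\e\in(0,1)$ there is a radial admissible $V$ for which $u_k$ is the only radial classical solution when $k\le(1-\e)k^*$.

$(ii)$ If $\nu(p-1)<q_*\sigma$, the conclusions of Theorem \ref{t2} hold for every radial admissible $V$, with radial solutions. Otherwise, there is a radial admissible $V$ with exactly one radial classical solution for each $k<k^*$, and none for $k\ge k^*$.
\end{theorem}

All proofs are carried out after a Kelvin transform, which turns the Dirac mass into a constant at infinity. The existence results then follow by adapting known tools: the concave truncation of \cite{BCMR}, stability estimates as in \cite{CR,F,IK}, and the energy comparison of \cite{BN,T}. The weight in Theorem \ref{t4}$(ii)$ is modeled on \cite{JL}.

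The main new step is Proposition \ref{key}, which yields Theorem \ref{t4}$(i)$. It concerns a weight of Matukuma type (see \cite{NY}) cut off at a large radius $R$. From the Pohozaev identity we derive lower bounds, independent of $R$, for all non-minimal radial solutions. These bounds force the parameters of all such solutions to be asymptotic to the extremal one as $R\to\infty$. The flatness order $\frac{N-2}2$ that enters here is also a known threshold for the scalar curvature equation \cite{CL}.

Section 2 contains the transform and the proof of Theorem \ref{t1}. In Section 3 we follow the minimal solutions up to $k^*$ and prove Theorem \ref{t2}. Theorem \ref{t3} is proved in Section 4, and Theorems \ref{t4} and \ref{t5} in Section 5. Auxiliary results on regularity and symmetry are collected in the Appendix.

\section{Minimal solution}

In this section we rewrite $(P_k)$ as an integral equation without singular data and construct its minimal solution. The letters $C$ and $b$ denote positive constants that may change from line to line. We write $2^*=\frac{2N}{N-2}$, and $\|v\|=\|\nabla v\|_{L^2}$ for the norm of $\cD$.

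Let $u$ be a weak solution. The function $u-\G[Vu^p]-k\Gamma$ is harmonic, and its means over large balls tend to zero. Hence $u=\G[Vu^p]+k\Gamma$, and we always use this representative. Put
\[
w(y)=|y|^{2-N}u\Big(\frac y{|y|^2}\Big),\qquad K(y)=|y|^{(N-2)p-N-2}\,V\Big(\frac y{|y|^2}\Big),\qquad c=c_Nk.
\]
Under the inversion $x=y/|y|^2$ we have $|x-x'|=|y-y'|/(|y||y'|)$ and $dx=|y|^{-2N}dy$. Therefore
\begin{equation}\tag{$Q_c$}
w=c+\G[Kw^p]\quad\text{in }\R^N,\qquad w\ge0,\qquad w(0)<\infty,
\end{equation}
where $w(0)=c+c_N\int Vu^p\,dx$. The weight $V$ is admissible if and only if $K\not\equiv0$ is locally Lipschitz in $\R^N\setminus\{0\}$ and
\begin{equation}\label{K}
0\le K(y)\le C|y|^{-2}\min\{|y|^{\sigma},|y|^{-\tau}\},\qquad \tau:=N-a_0-(N-2)p>0.
\end{equation}
By Proposition \ref{reg}$(i)$, bounded solutions of $(Q_c)$ correspond exactly to regular solutions of $(P_k)$. Let $c^*$ be the supremum of the $c>0$ for which $(Q_c)$ has a solution.

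Let $\cC$ be the space of bounded continuous functions on $\R^N$. By the same proposition, the order preserving map
\[
T_c(w)=c+\G[Kw_+^p]
\]
is compact and of class $C^1$ on $\cC$, with derivative $L_w\varphi=\G[pKw_+^{p-1}\varphi]$. The iterates $T_c^n(0)$ increase, and they lie below every $W\ge0$ with $T_c(W)\le W$. If they are uniformly bounded, their limit $w_c$ is the minimal solution of $(Q_c)$. Since $\Gamma>0$, any other solution is then strictly larger than $w_c$.

The first lemma uses the truncation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.

\begin{lemma}\label{min}
If $(Q_{c'})$ has a solution and $0<c<c'$, then $w_c$ exists and $w_c\le(c^{1-p}-(c')^{1-p})^{-\frac1{p-1}}$.
\end{lemma}

\begin{proof}
Let $W$ solve $(Q_{c'})$. Put $\eta=c^{1-p}-(c')^{1-p}$ and $\phi(t)=(t^{1-p}+\eta)^{-1/(p-1)}$. Then $\phi(c')=c$, $\phi\le\eta^{-1/(p-1)}$, and
\[
\phi'(t)=t^{-p}\phi(t)^p=(1+\eta t^{p-1})^{-\frac p{p-1}},
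\]
so $\phi$ is increasing and concave. Let $f_n=\min\{KW^p,n\}\one_{B_n}$ and $W_n=c'+\G[f_n]\le W$. We have $\phi(W_n)\ge c$ and
\[
-\Delta\phi(W_n)\ge\phi'(W_n)f_n\ge\phi'(W)f_n .
\]
The maximum principle gives $\phi(W_n)\ge c+\G[\phi'(W)f_n]$. Letting $n\to\infty$, we obtain $\phi(W)\ge T_c(\phi(W))$, and the lemma follows.
\end{proof}

In particular $c^*=c_Nk^*$. Next we prove that $w_c$ is strictly stable.

\begin{lemma}\label{stab}
For each $c\in(0,c^*)$ there is $\delta\in(0,1)$ such that
\[
p\int Kw_c^{p-1}\xi^2\,dy\le(1-\delta)\|\xi\|^2\qquad\text{for all }\xi\in\cD.
\]
\end{lemma}

\begin{proof}
Fix $c'\in(c,c^*)$ and let $h=w_{c'}-w_c\ge c'-c$. Since $w_c$ is bounded, $\inf w_{c'}/w_c>1$. By strict convexity there is $\delta\in(0,1)$ with
\[
-(1-\delta)\Delta h=(1-\delta)K(w_{c'}^p-w_c^p)\ge pKw_c^{p-1}h.
\]
For $\xi\in C_c^\infty(\R^N)$, test this inequality with $\xi^2/h$ and use $\nabla h\cdot\nabla(\xi^2/h)\le|\nabla\xi|^2$. The general case follows by density.
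\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
The inequality $\G[V\Gamma^p]\le c_2\Gamma$ means that $\G[K]\le M:=c_2c_N^{1-p}$. Let $\Lambda=(pM)^{-1/(p-1)}$ and $c=c_Nk_p=\frac{p-1}p\Lambda$. Then
\[
h:=T_c(\Lambda)\le c+M\Lambda^p=\Lambda.
\]
On the open set $\{K>0\}$ we have $-\Delta h>0$, so $h$ is not identically $\Lambda$ there. It follows that $T_c(h)<T_c(\Lambda)\le\Lambda$ everywhere. As $T_c(h)$ is continuous and tends to $c<\Lambda$ at infinity, $\sup T_c^2(\Lambda)<\Lambda$. By continuity, $T_{c'}^2(\Lambda)\le\Lambda$ for some $c'>c$. Hence $T_{c'}^{2n}(0)\le\Lambda$ for all $n$, and $(Q_{c'})$ has a bounded solution. This proves $k_p<k^*$.

Since $w_c\ge c$, Lemma \ref{stab} with one fixed $\xi$ such that $K\xi\not\equiv0$ shows that $c^*<\infty$. The bound on $u_k$ follows from Lemma \ref{min} as $c'\uparrow c^*$.
\end{proof}

\section{Minimal solutions near the extremal parameter}

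In this section we show that, under \eqref{JL}, the minimal branch stays bounded and turns back at $c^*$. We need the following local estimate \cite[Theorem 4.1]{HL}. Let $A=\{\frac12<|z|<2\}$ and $r>\frac N2$. If $0\le v\in H^1(A)$ and $-\Delta v\le av$ in $A$ with $a\in L^r(A)$, then
\begin{equation}\label{moser}
\sup_{3/4<|z|<3/2}v\le C\|v\|_{L^2(A)},
\end{equation}
where $C$ depends only on $N$, $r$ and a bound for $\|a\|_{L^r(A)}$.

\begin{proposition}\label{ext}
Assume \eqref{JL}, or assume that $K$ is radial and $\nu(p-1)<q_*\sigma$. Then $w^*=\lim_{c\uparrow c^*}w_c$ is a bounded solution of $(Q_{c^*})$, and it is the minimal one.
\end{proposition}

\begin{proof}
Choose $q\in(1,q_*)$ such that $\beta:=\nu/q$ satisfies $\beta<m$, or $\beta<\frac\sigma{p-1}$ in the radial case. Write $w=w_c$. The constants below do not depend on $c$.

Let $B$ be a closed ball in $\{K>0\}$, and let $y_c$ be a minimum point of $w$ on $B$. The equation gives $w(y_c)\ge w(y_c)^p\min_B\G[K\one_B]$, so $w(y_c)\le C$. Since $w$ is superharmonic,
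\begin{equation}\label{L1}
\int_{B_{3R}}w\,dy\le CR^N\qquad\text{for }R\ge1.
\end{equation}

Let $W=w^q$ and $\psi\in C_c^\infty(\R^N)$. Testing the equation with $w^{2q-1}\psi^2$, we get
\[
\int Kw^{p-1}W^2\psi^2=\frac{2q-1}{q^2}\int\psi^2|\nabla W|^2+\frac2q\int W\psi\,\nabla W\cdot\nabla\psi .
\]
By Lemma \ref{stab}, the left side is at most $\frac1p\int|\nabla(W\psi)|^2$. Since $1<q<q_*$, we have $p(2q-1)>q^2$, and Young's inequality yields
\begin{equation}\label{cac}
\int|\nabla(W\psi)|^2+\int Kw^{p-1}W^2\psi^2\le C\int W^2|\nabla\psi|^2 .
\end{equation}
Take $\psi=\zeta^j$, where $\zeta\in C_c^\infty(B_{3R})$, $0\le\zeta\le1$, $\zeta=1$ on $B_{2R}$ and $|\nabla\zeta|\le C/R$. Define $s$ by $\frac1s=\frac jN+\frac1{2^*}$, and fix the integer $j\ge2$ so large that $qs\le1$. With norms taken for the measure $R^{-N}dy$ on $B_{3R}$, the inequalities of Sobolev and H\"older give
\[
\|W\zeta^j\|_{2^*}\le C\|W\zeta^{j-1}\|_2\le C\|W\zeta^j\|_{2^*}^{1-1/j}\,\|W\|_s^{1/j}.
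\]
By \eqref{L1}, $\|W\|_s\le C$. So all three quantities are bounded, and with \eqref{cac} we obtain
\begin{equation}\label{int}
\int_{B_{2R}}w^{2^*q}\le CR^N,\qquad\int_{B_{2R}}Kw^{p-1+2q}\le CR^{N-2}\qquad\text{for }R\ge1 .
\end{equation}

We claim that
\begin{equation}\label{pt}
w(y)\le C(1+|y|^{-\beta}).
\end{equation}
If $K$ is radial, then $w$ is radial and nonincreasing. Since $2^*q\beta=N$, the claim then follows from the first bound in \eqref{int}.

In the general case, let $\lambda=\min\{R,1\}^\beta$ for $R>0$, and put $\tilde w(z)=\lambda w(Rz)$ and $\tilde K(z)=R^2\lambda^{1-p}K(Rz)$. Then $-\Delta\tilde w=\tilde K\tilde w^p$. By \eqref{K} and $\beta(p-1)<\sigma$, we have $\tilde K\le C$ on $A$. We apply \eqref{int} with radius $\max\{R,1\}$ and use $2q\beta=N-2$ to get
\[
\int_A\tilde w^{2^*q}+\int_A\tilde K\tilde w^{p-1+2q}\le C .
\]
Thus $\tilde K\tilde w^{p-1}$ is bounded in $L^r(A)$ for $r=1+\frac{2q}{p-1}$. Here $r>\frac N2$ because $\beta<\frac2{p-1}$. Now \eqref{moser} gives \eqref{pt}.

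By monotone convergence, $w^*=T_{c^*}(w^*)$, and $w^*$ satisfies \eqref{pt}. It is therefore bounded, by Proposition \ref{reg}$(ii)$. Any solution of $(Q_{c^*})$ lies above every $w_c$, hence above $w^*$.
\end{proof}

\begin{lemma}\label{nd}
Let $w$ be a bounded solution of $(Q_c)$. Suppose that, for some $c'\ge c$, problem $(Q_{c'})$ has a solution $W\ge w$ with $W\not\equiv w$. Then $I-L_w$ is invertible on $\cC$.
\end{lemma}

\begin{proof}
The function $h=W-w=c'-c+\G[K(W^p-w^p)]$ is positive everywhere. By strict convexity, $L_wh<h$ almost everywhere. Suppose that $\varphi=L_w\varphi$ with $\varphi\in\cC$, and put $\rho=pKw^{p-1}$. Proposition \ref{reg}$(iii)$ gives $|\varphi|\le C|y|^{2-N}$, so
\[
\int\rho|\varphi|h\le C\int|y|^{2-N}KW^p\le CW(0)<\infty .
\]
By the symmetry of the kernel,
\[
\int\rho|\varphi|h\le\int\rho h\,L_w|\varphi|=\int\rho|\varphi|\,L_wh .
\]
This forces $\rho\varphi=0$ almost everywhere, and so $\varphi=0$. Since $L_w$ is compact, the lemma follows.
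\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Suppose that $(Q_{c^*})$ has a solution other than $w^*$. Then Lemma \ref{nd} and the implicit function theorem give solutions for some $c>c^*$, which is impossible.

Let $\mathcal B\subset\cC$ be the open ball with center $0$ and radius $\|w^*\|_\infty+1$. By compactness and the uniqueness just proved, $T_c$ has no fixed point on $\partial\mathcal B$ for $c$ near $c^*$. The Leray--Schauder degree of $I-T_c$ in $\mathcal B$ is therefore constant for such $c$. It equals zero, because there is no fixed point for $c>c^*$. For $c<c^*$, Lemma \ref{nd} with $W=w^*$ shows that $w_c\in\mathcal B$ is an isolated fixed point of index $\pm1$. Hence $\mathcal B$ contains a second fixed point when $c<c^*$ is close to $c^*$.
\end{proof}

\section{Mountain-Pass solution}

In this section we fix $c\in(0,c^*)$ and look for a solution of the form $w_c+v$. We treat three cases together:
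\begin{itemize}
\item[(A)] $\nu(p-1)<\min\{\sigma,2\}$;
\item[(B)] $K$ is radial and $\nu(p-1)<\sigma$;
\item[(C)] $p+1=2^*$, and there is $y_0\ne0$ with $K(y_0)=\bar K:=\sup K$ and $\bar K-K(y)=o(|y-y_0|^\nu)$.
\end{itemize}
Let $\cH=\cD$ in cases (A) and (C), and let $\cH$ be its radial subspace in case (B).

\begin{lemma}\label{emb}
The embedding $\cH\hookrightarrow L^2(K\,dy)$ is compact. The embedding $\cH\hookrightarrow L^{p+1}(K\,dy)$ is continuous, and it is compact in cases {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
For $l=1$ and $l=p$ we have
\[
\int|y|^{\nu(l-1)-2}|v|^{l+1}\,dy\le C\|v\|^{l+1},\qquad v\in\cH .
\]
If $l+1\le2^*$, this follows from the inequalities of Hardy, Sobolev and H\"older. In case (B) it follows from Hardy's inequality and the radial bound $|v(y)|\le C|y|^{-\nu}\|v\|$.

The function $|y|^{2-\nu(l-1)}K$ is bounded, which gives continuity. Except when $l=p$ in case (C), this function tends to zero at $0$ and at infinity by \eqref{K}, and $\cH$ embeds compactly in $L^{l+1}$ of every annulus. This gives compactness.
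\end{proof}

Put $f(s,t)=(s+t_+)^p-s^p$ and $F(s,t)=\int_0^tf(s,t')\,dt'$. For $c\le s\le\|w_c\|_\infty$, $t\ge0$ and $\eta>0$, the behavior of $f$ as $t\to0$ and as $t\to\infty$ gives
\begin{gather}
f\le C(t+t^p),\qquad \frac{t^{p+1}}{p+1}\le F\le\Big(\frac p2s^{p-1}+\eta\Big)t^2+C_\eta t^{p+1},\label{F1}\\
|tf-t^{p+1}|+\Big|F-\frac{t^{p+1}}{p+1}\Big|\le\eta t^{p+1}+C_\eta t^2.\label{F2}
\end{gather}
With $\mu=\min\{p,2\}$ we also have the following inequality from \cite{NS}:
\begin{equation}\label{F3}
tf-(\mu+1)F\ge-\frac{\mu-1}2\,ps^{p-1}t^2 .
\end{equation}
It holds because
\[
t^{-\mu}(f-ps^{p-1}t)=p(p-1)\int_0^1(1-x)\,t^{2-\mu}(s+xt)^{p-2}dx
\]
is nondecreasing in $t$. By Lemma \ref{emb} and \eqref{F1}, the functional
\[
E(v)=\frac12\|v\|^2-\int KF(w_c,v)\,dy
\]
is of class $C^1$ on $\cH$. We denote by $S$ the best constant in $S\|v\|_{L^{2^*}}^2\le\|v\|^2$.

\begin{lemma}\label{level}
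In case {\rm(C)} there is $e\in\cH$ with $E(e)<0$ and
\[
\max_{0\le t\le1}E(te)<\ell_*:=\frac1NS^{N/2}\bar K^{-\nu}.
\]
\end{lemma}

\begin{proof}
Let $U(y)=[N(N-2)]^{\nu/2}(1+|y|^2)^{-\nu}$ and $U_\e(y)=\e^{-\nu}U((y-y_0)/\e)$, so that $\|U_\e\|^2=\int U_\e^{2^*}=S^{N/2}$. The quotient $(\bar K-K(y))|y-y_0|^{-\nu}$ is bounded and tends to zero at $y_0$, and $|y|^\nu U^{2^*}$ is integrable. By dominated convergence,
\[
\int KU_\e^{2^*}=\bar KS^{N/2}-o(\e^\nu).
\]
In view of \eqref{F1}, there are $0<t_0<t_1$ such that, for all small $\e$, we have $E(tU_\e)\le\ell_*/2$ for $t\le t_0$ and $E(t_1U_\e)<0$.

Since $(s+t)^{p+1}\ge t^{p+1}+(p+1)st^p$, we have $F(w_c,t)\ge\frac{t^{p+1}}{p+1}+\frac c2t^p$ for large $t$. We use this bound in $B_\e(y_0)$, where $U_\e\ge b\e^{-\nu}$, and \eqref{F1} elsewhere. As $N-\nu p=\nu$, we find for $t\in[t_0,t_1]$ that
\[
E(tU_\e)\le\Big(\frac{t^2}2-\bar K\frac{t^{2^*}}{2^*}\Big)S^{N/2}+o(\e^\nu)-b\e^\nu\le\ell_*+o(\e^\nu)-b\e^\nu .
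\]
It remains to take $e=t_1U_\e$ with $\e$ small.
\end{proof}

\begin{proposition}\label{mp}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}, problem $(Q_c)$ has a bounded solution $w>w_c$. It is radial in case {\rm(B)}.
\end{proposition}

\begin{proof}
First, we find a nontrivial critical point of $E$. By Lemma \ref{stab}, Lemma \ref{emb} and \eqref{F1},
\[
E(v)\ge\frac\delta4\|v\|^2-C\|v\|^{p+1}.
\]
Moreover $E(tv)\to-\infty$ as $t\to\infty$ if $v\ge0$ and $Kv\not\equiv0$. Fix $e$ with $E(e)<0$, taking the one from Lemma \ref{level} in case (C). The mountain pass theorem without the Palais--Smale condition (\cite{AR}, \cite[Theorem 2.2]{BN}) provides $v_n\in\cH$ with $E'(v_n)\to0$ and $E(v_n)\to\ell$, where $0<\ell\le\max_{0\le t\le1}E(te)$. By \eqref{F3} and Lemma \ref{stab},
\[
(\mu+1)E(v_n)-E'(v_n)v_n\ge\frac{\mu-1}2\,\delta\|v_n\|^2,
\]
so $(v_n)$ is bounded. A subsequence converges weakly and almost everywhere to some $v$. By \eqref{F1} and Lemma \ref{emb}, $E'(v)=0$.

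Suppose that $v=0$. Then $\int Kv_n^2\to0$. By \eqref{F2}, both $\|v_n\|^2$ and $\int K(v_n)_+^{p+1}$ converge to the number $\Lambda>0$ defined by $\ell=(\frac12-\frac1{p+1})\Lambda$. In cases (A) and (B) this contradicts Lemma \ref{emb}. In case (C), Sobolev's inequality gives $\Lambda\le\bar K(\Lambda/S)^{2^*/2}$. This means $\ell\ge\ell_*$, contrary to Lemma \ref{level}. Hence $v\ne0$.

Testing with the negative part of $v$ shows that $v\ge0$. The equation $-\Delta v=Kf(w_c,v)$ holds in distributions; in case (B) one sees this by averaging test functions over rotations. As $v\in L^{2^*}$, the Riesz decomposition gives $v=\G[Kf(w_c,v)]>0$. Thus $w=w_c+v$ satisfies $w=T_c(w)$.

Next, we show that $w$ is bounded. By \eqref{F1}, $-\Delta v\le av$ with $a=CK(1+v^{p-1})$.

In case (A), the functions $v_R(z)=R^\nu v(Rz)$, $R>0$, are bounded in $L^{2^*}(A)$. By \eqref{K} they satisfy $-\Delta v_R\le C(1+v_R^{p-1})v_R$ in $A$. Since $\frac{2^*}{p-1}>\frac N2$, estimate \eqref{moser} gives $v\le C|y|^{-\nu}$. In case (B) the same bound holds because $v$ is radial. In both cases Proposition \ref{reg}$(ii)$ applies with $\beta=\nu$.

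In case (C) we have $a\in L^{N/2}(\R^N)$, and we use the argument of Brezis and Kato \cite{BK}. For $j,n,M>0$ let $z=v\min\{v,n\}^j$. Testing with $v\min\{v,n\}^{2j}$ gives
\[
\|z\|_{L^{2^*}}^2\le C_j\int az^2\le C_j\|a\one_{\{a>M\}}\|_{L^{N/2}}\|z\|_{L^{2^*}}^2+C_jM\|z\|_{L^2}^2 .
\]
Taking $M$ large and then $n\to\infty$, we see that $v\in L^{2(j+1)}$ implies $v\in L^{2^*(j+1)}$. Hence $v\in L^r(\R^N)$ for all $r\in[2^*,\infty)$. Since $K$ is bounded, $Kf(w_c,v)\le C(K+v^p\one_{\{v>1\}})$. The right side belongs to the space $L^{r_1}\cap L^{r_2}$ of Proposition \ref{reg}$(i)$, so $v$ is bounded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Condition \eqref{sub} is case (A). If $p=\frac{N+2}{N-2}$, then $K(y)=V(y/|y|^2)$, and \eqref{flat} gives case (C). Finally, let $N=3$, $p=5$ and $a_\infty>0$. By \eqref{p} we have $a_0<-2$, so $V$ tends to zero at the origin and at infinity. It therefore attains its supremum at some $x_0\neq0$. Since $V$ is Lipschitz near $x_0$ and $\frac{N-2}2<1$, condition \eqref{flat} holds. In every case Proposition \ref{mp} applies.
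\end{proof}

\section{Weights without a second solution}

In this section we construct the weights of Theorems \ref{t4} and \ref{t5}. We work with radial, compactly supported weights $K\not\equiv0$ that are locally Lipschitz away from the origin and satisfy $0\le K\le C|y|^{d-2}$ for some $d>0$. They satisfy \eqref{K} with $d$ in place of $\sigma$, so the results of Section 2 on $(Q_c)$ apply to them. We start with a criterion for minimality.

\begin{lemma}\label{hardy}
If $w$ is a bounded solution of $(Q_c)$ and $p|y|^2Kw^{p-1}\le\nu^2$, then $c<c^*$ and $w=w_c$.
\end{lemma}

\begin{proof}
Let $0\le a\le pKw^{p-1}$, and let $\varphi$ be bounded with $\varphi=\G[a\varphi]$. Then $a\varphi\in L^{2N/(N+2)}$, so $\varphi\in\cD$ and
\[
\|\varphi\|^2=\int a\varphi^2\le\nu^2\int|y|^{-2}\varphi^2 .
\]
Hardy's inequality has constant $\nu^2$ and is strict for nonzero functions, so $\varphi=0$. With $a=pKw^{p-1}$ this shows that $I-L_w$ is invertible, and the implicit function theorem gives $c<c^*$. Applied to $\varphi=w-w_c$, it gives $w=w_c$.
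\end{proof}

Let $w$ be a radial solution of $(Q_c)$. We set $t=\log|y|$, $v(t)=w(y)$ and $\kappa(t)=|y|^2K(y)$. Newton's formula for radial potentials reads
\begin{equation}\label{newton}
v=\gamma+\frac{e^{-2\nu t}}{2\nu}J,\qquad J(t)=\int_{-\infty}^te^{2\nu s}\kappa v^p\,ds,\qquad\gamma(t)=c+\frac1{2\nu}\int_t^\infty\kappa v^p\,ds .
\end{equation}
It follows that
\begin{equation}\label{ode}
v'=-e^{-2\nu t}J,\qquad v''+2\nu v'+\kappa v^p=0 .
\end{equation}
So $v$ is nonincreasing, with limits $v(-\infty)=w(0)<\infty$ and $v(+\infty)=c$. In particular, $w$ is bounded.

The first construction rests on the classical comparison with the singular solution \cite{JL}.

\begin{proposition}\label{jl}
Let $\beta>0$ satisfy $\nu\ge q_*\beta$, and put $d=\beta(p-1)$. Let
\[
K(y)=|y|^{d-2}\quad\text{for }|y|\le1,\qquad K(y)=|y|^{-2}(2-|y|)_+\quad\text{for }|y|\ge1 .
\]
If $w$ is a radial solution of $(Q_c)$, then $c<c^*$ and $w=w_c$.
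\end{proposition}

\begin{proof}
Define $\Lambda>0$ by $\Lambda^{p-1}=\beta(2\nu-\beta)$. The number $q=\nu/\beta\ge q_*$ satisfies $p(2q-1)\le q^2$, that is, $p\Lambda^{p-1}\le\nu^2$. For $t\le0$, the function $v_s=\Lambda e^{-\beta t}$ solves the second equation in \eqref{ode}.

Let $\psi=e^{\nu t}(v_s-v)$. It is positive near $-\infty$, and it tends to zero there because $\beta<\nu$. As long as $\psi>0$ and $t\le0$,
\[
\psi''=\nu^2\psi-e^{\nu t}\kappa(v_s^p-v^p)\ge(\nu^2-p\Lambda^{p-1})\psi\ge0 .
\]
A convex function with limit zero at $-\infty$ is nondecreasing. Hence $\psi$ stays positive on $(-\infty,0]$, and $\kappa v^{p-1}\le\Lambda^{p-1}$ there. For $t\ge0$ the same bound holds, since $\kappa\le1$ and $v(t)\le v(0)<\Lambda$. Lemma \ref{hardy} concludes the proof.
\end{proof}

For the second construction, fix $\beta$ and $\theta$ such that
\begin{equation}\label{bt}
0<\beta<\nu,\ \ \theta>0,\qquad\text{or}\qquad\beta=\nu,\ \ 0<\theta\le\nu .
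\end{equation}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge1$ put
\begin{equation}\label{KR}
K_R(y)=\frac{|y|^{d-2}}{(1+|y|^\theta)^{d/\theta}}\;\chi\Big(\frac{|y|}R\Big),\qquad d=\beta(p-1).
\end{equation}

\begin{proposition}\label{key}
Let $\e\in(0,1)$ and $K=K_R$. If $R$ is large enough, then $w_c$ is the only radial solution of $(Q_c)$ for every $c\le(1-\e)c^*$.
\end{proposition}

\begin{proof}
In this proof the constants depend only on $N,p,\beta,\theta$. In particular they do not depend on $R$, on $c$ or on the solution. We have $\kappa\le\min\{e^{dt},1\}$ on $\R$ and $\kappa\ge be^{dt}$ for $t\le0$. Since $\chi'\le0$, condition \eqref{bt} gives
\begin{equation}\label{kap}
\nu(p-1)\kappa-\kappa'\ge(p-1)\Big(\nu-\frac\beta{1+e^{\theta t}}\Big)\kappa\ge b\min\{e^{\beta t},1\}\,\kappa .
\end{equation}

\emph{Step 1: identities.} Let $w$ be any radial solution, and put $X=-v'/v>0$. By \eqref{newton} and \eqref{ode},
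\begin{equation}\label{X}
J=e^{2\nu t}vX,\qquad\frac\gamma v=1-\frac X{2\nu},\qquad X'=-X(2\nu-X)+\kappa v^{p-1}.
\end{equation}
As $\gamma>0$, we have $X<2\nu$, so $e^{2\nu t}v$ is increasing. Integrating $(\gamma^{1-p})'$ over $(0,\infty)$, we find
\begin{equation}\label{cf}
c^{1-p}=\gamma(0)^{1-p}+\frac{p-1}{2\nu}\int_0^\infty\kappa\Big(\frac v\gamma\Big)^pdt .
\end{equation}
We apply this to the minimal solutions, which are radial, and let $c\uparrow c^*$. Since $v\ge\gamma$, we get
\begin{equation}\label{IR}
(c^*)^{1-p}\ge I_R:=\frac{p-1}{2\nu}\int_0^\infty\kappa\,dt\ge b\log R .
\end{equation}

The Pohozaev function
\[
P=\nu J\gamma-\frac{e^{2\nu t}\kappa v^{p+1}}{p+1}=-e^{2\nu t}\Big(\frac12(v')^2+\nu vv'+\frac{\kappa v^{p+1}}{p+1}\Big)
\]
tends to zero at $-\infty$, and by \eqref{ode} it satisfies
\[
P'=\frac{e^{2\nu t}v^{p+1}}{p+1}\big(\nu(p-1)\kappa-\kappa'\big).
\]
With \eqref{kap} and $J'=e^{2\nu t}\kappa v^p$, this yields
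\begin{equation}\label{poh}
\nu J(t)\gamma(t)\ge\frac{e^{2\nu t}\kappa(t)v(t)^{p+1}}{p+1}+b\int_{-\infty}^t\min\{e^{\beta s},1\}\,v(s)J'(s)\,ds .
\end{equation}
At $t=0$ the left side is at most $2\nu^2v(0)^2$. Therefore
\begin{equation}\label{up}
v(0)\le C,\qquad J(0)\le C .
\end{equation}

\emph{Step 2: $X(t)\le Cv(t)^{p-1}$ for $t\le0$.} Fix $t\le0$. Put $Z(s)=e^{\beta s}v(s)$, $\alpha=2\nu-\beta>0$ and $M=e^{2\nu t}v(t)=J(t)/X(t)$. For $s\le t$ we have
\[
Z(s)\le Me^{-\alpha s},\qquad J'(s)\le e^{\alpha s}Z(s)^p .
\]
Hence, for every $\eta>0$, the substitution $x=e^{\alpha s}$ gives
\[
\int_{\{s\le t:\,Z(s)\le\eta\}}J'\,ds\le\frac1\alpha\int_0^\infty\min\Big\{\eta,\frac Mx\Big\}^pdx=C_1\eta^{p-1}\frac{J(t)}{X(t)},\qquad C_1=\frac p{\alpha(p-1)} .
\]
Choose $\eta^{p-1}=X(t)/(2C_1)$. Then the set $\{s\le t:Z(s)>\eta\}$ carries at least half of $J(t)=\int_{-\infty}^tJ'\,ds$. By \eqref{poh},
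\[
\nu J(t)v(t)\ge b\int_{-\infty}^tZJ'\,ds\ge\frac b2\,\eta J(t).
\]
So $\eta\le Cv(t)$, which is the claim.

From now on we assume that $w$ is not a minimal solution $w_c$ with $c<c^*$. Since $\kappa\le1$, Lemma \ref{hardy} shows that
\begin{equation}\label{big}
p\,v(-\infty)^{p-1}>\nu^2 .
\end{equation}

\emph{Step 3: $v(0)\ge b$.} Let $t_1=\sup\{t\le0:X(t)\ge\beta/2\}$, with $t_1=-\infty$ if this set is empty. Then $v(t_1)\ge b$, by Step 2 if $t_1$ is finite and by \eqref{big} otherwise. On $(t_1,0)$ we have $X<\beta/2<\nu$, and hence $v(t)\le v(0)e^{-\beta t/2}$. By \eqref{X} and \eqref{up},
\[
X'\le-\nu X+Ce^{dt/2}\qquad\text{on }(t_1,0).
\]
We integrate and use $0<X<2\nu$ to obtain
\[
\log\frac{v(t_1)}{v(0)}=\int_{t_1}^0X\,dt\le C .
\]
Thus $v(0)\ge b$.

\emph{Step 4: $v\le C\gamma$ on $[0,\infty)$.} Let $t\ge0$. By Step 3 and the monotonicity of $v$,
\[
\int_{-\infty}^0e^{\beta s}vJ'\,ds\ge v(0)^{p+1}\int_{-\infty}^0e^{(\beta+2\nu)s}\kappa\,ds\ge b .
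\]
Since $v(t)J(0)\le C$ by \eqref{up}, this integral is at least $b\,v(t)J(0)$. Also
\[
\int_0^tvJ'\,ds\ge v(t)\big(J(t)-J(0)\big).
\]
Inserting both bounds in \eqref{poh} gives $J(t)\gamma(t)\ge b\,v(t)J(t)$, as claimed.

\emph{Step 5: conclusion.} By \eqref{X}, $\frac v\gamma=1+\frac X{2\nu}\frac v\gamma$. Step 4 therefore gives $(v/\gamma)^p\le1+CX$ on $[0,\infty)$. Steps 3 and 4 give $\gamma(0)\ge b$. Moreover $\int_0^\infty X\,dt=\log(v(0)/c)$. From \eqref{cf}, \eqref{IR} and \eqref{up} we obtain
\[
c^{1-p}\le C+I_R+C\log\frac{v(0)}c\le(c^*)^{1-p}+C(1+|\log c|).
\]
Equivalently,
\[
\Big(\frac c{c^*}\Big)^{p-1}\ge1-Cc^{p-1}(1+|\log c|).
\]
By \eqref{IR}, $c\le c^*\le(b\log R)^{-1/(p-1)}$. So the right side tends to $1$ as $R\to\infty$, uniformly over all non-minimal radial solutions. For large $R$, all of them have $c>(1-\e)c^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t4}]
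Let $K$ be a weight from Proposition \ref{jl} or Proposition \ref{key} with $d\le2$. It is nonincreasing in $|y|$. By Proposition \ref{sym}, every solution of $(Q_c)$ that is continuous in $\R^N\setminus\{0\}$ is radial. We pass from $K$ to an admissible weight by setting
\[
V(x)=|x|^{(N-2)p-N-2}\,K\Big(\frac x{|x|^2}-y_0\Big),
\]
in one of two ways.

(a) If $\sigma\le d\le2$, take $y_0=0$. Then \eqref{K} holds, and every classical solution of $(P_k)$ corresponds to a radial solution of $(Q_c)$.

(b) If $d=2$ and $K$ is Lipschitz on $\R^N$, take $|y_0|$ so large that $K(\cdot-y_0)$ vanishes near the origin. Then $V$ is Lipschitz with compact support in $\R^N\setminus\{0\}$, so it is admissible for any $a_0$ and $a_\infty$. The Kelvin transform of a classical solution is continuous on the support of $K(\cdot-y_0)$. By the integral equation it is bounded and continuous on $\R^N$. After a translation it solves $(Q_c)$ with weight $K$, and so it is radial. The translation does not change $c^*$, since by Lemma \ref{min} this number is determined by the bounded solutions.

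In both situations it suffices to count the radial solutions for $K$.

First, we prove $(i)$, using Proposition \ref{key}. If $p>\frac{N+2}{N-2}$, take $\beta=\frac2{p-1}<\nu$ and $\theta=2$, and use (b). The resulting $V$ is smooth.

If $p=\frac{N+2}{N-2}$ and $N\ge4$, take $\beta=\nu=\frac2{p-1}$ and any $\theta\in[1,\nu]$, and use (b). The choice $\theta=\nu$ gives \eqref{flat} with $O$ in place of $o$, at $x_0=y_0/|y_0|^2$. For $N\ge6$ the choice $\theta=2$ gives a smooth $V$.

In the remaining cases in which \eqref{S} fails, we have $\sigma\le\nu(p-1)\le2$. This includes $N=3$, $p=5$, $a_\infty\le0$, where $\sigma=2+a_\infty$. Here we take $\beta=\theta=\nu$ and use (a).

Next, we prove $(ii)$. Since $\nu\ge q_*m$, Proposition \ref{jl} applies with $\beta=m$ and $d=\min\{\sigma,2\}$. We use (a) if $\sigma<2$ and (b) if $\sigma\ge2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t5}]
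The existence statement in $(i)$ is case (B) of Proposition \ref{mp}. The one in $(ii)$ follows from the radial case of Proposition \ref{ext} and the proof of Theorem \ref{t2}, with the degree computed in the radial subspace of $\cC$.

If $\sigma\le\nu(p-1)$, we apply Proposition \ref{key} with $\beta=\theta=\nu$. If $q_*\sigma\le\nu(p-1)$, we apply Proposition \ref{jl} with $\beta=\frac\sigma{p-1}$. In both cases $d\ge\sigma$, so $K$ satisfies \eqref{K} and comes from a radial admissible $V$.
\end{proof}

\section{Appendix: Regularity and symmetry}

We use the identity
\begin{equation}\label{pow}
\G\big[|y|^{-2-\beta}\big]=\frac{|y|^{-\beta}}{\beta(N-2-\beta)},\qquad0<\beta<N-2 .
\end{equation}

\begin{proposition}\label{reg}
Let $K$ be locally Lipschitz in $\R^N\setminus\{0\}$ and satisfy the bound in \eqref{K} with some $\sigma,\tau>0$.

$(i)$ There are $1<r_1<\frac N2<r_2$ with $K\in L^{r_1}\cap L^{r_2}$, and $\G$ maps this space into the continuous functions vanishing at infinity. The map $\varphi\mapsto\G[K\varphi]$ is compact from $L^\infty$ to $\cC$. Bounded solutions of $(Q_c)$ belong to $\cC\cap H^1_{\rm loc}(\R^N)\cap C^2(\R^N\setminus\{0\})$.

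$(ii)$ If $w=T_c(w)$ and $w\le C(1+|y|^{-\beta})$ with $0<\beta<\min\{N-2,\frac\sigma{p-1}\}$, then $w$ is bounded.

$(iii)$ If $\varphi$ is bounded and $|\varphi|\le C\,\G[K|\varphi|]$, then $|\varphi|\le C|y|^{2-N}$.
\end{proposition}

\begin{proof}
$(i)$ By \eqref{K}, $K\in L^r$ for all $r$ close to $\frac N2$. The mapping property holds because $\Gamma\one_{B_1}\in L^{r_2'}$ and $\Gamma\one_{\R^N\setminus B_1}\in L^{r_1'}$. If $|\varphi|\le1$, then $|\G[K\varphi]|\le\G[K]$, and $\G[K\varphi]$ is bounded in $W^{2,r_2}$ of every ball. This gives compactness and the $H^1_{\rm loc}$ regularity. Schauder estimates give $C^2$ regularity away from the origin.

$(ii)$ Let $\eta=\sigma-(p-1)\beta>0$. Then $Kw^p\le CK+C|y|^{-2-\beta+\eta}\one_{B_1}$. If $\beta<\eta$, the potential of the right side is bounded. Otherwise, \eqref{pow} shows that the hypothesis holds with $\beta-\eta/2$ in place of $\beta$. Since $\eta$ increases when $\beta$ decreases, finitely many steps suffice.

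$(iii)$ We have $K\le C|y|^{-2-\eta}$ for each $\eta\in(0,\tau]$. Repeated use of \eqref{pow} gives $|\varphi|\le C_\beta|y|^{-\beta}$ for every $\beta\in[0,N-2)$. Taking $\beta>N-2-\tau$, we see that $K|\varphi|$ is bounded by a radial integrable function. Newton's formula gives the result.
\end{proof}

The last result is proved by the method of moving planes \cite{GNN}, in the integral form of \cite{CLO}.

\begin{proposition}\label{sym}
Let $K$ be as at the beginning of Section 5 and nonincreasing in $|y|$. Then every solution $w$ of $(Q_c)$ that is continuous in $\R^N\setminus\{0\}$ is radial.
\end{proposition}

\begin{proof}
For $\lambda>0$ let $\Sigma_\lambda=\{y_1>\lambda\}$, and let $y^\lambda$ be the reflection of $y$ in $\partial\Sigma_\lambda$. For $y\in\Sigma_\lambda$,
\begin{equation}\label{refl}
w(y)-w(y^\lambda)=\int_{\Sigma_\lambda}\big(\Gamma(y-z)-\Gamma(y^\lambda-z)\big)\big(K(z)w(z)^p-K(z^\lambda)w(z^\lambda)^p\big)\,dz .
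\end{equation}
The first factor is positive, and $K(z)\le K(z^\lambda)$. On $\Sigma_\lambda$ define $\psi_\lambda(y)=(w(y)-w(y^\lambda))_+$, and let $D_\lambda=\{\psi_\lambda>0\}\cap\operatorname{supp}K$.

The function $Kw^p$ is integrable with compact support, so $w\to c$ at infinity. Hence $w$ and $K$ are bounded on $\Sigma_{\lambda_0}$ for each $\lambda_0>0$. For $\lambda\ge\lambda_0$, identity \eqref{refl} then gives
\[
\|\psi_\lambda\|_\infty\le C\big\|\G[\psi_\lambda\one_{D_\lambda}]\big\|_\infty\le C|D_\lambda|^{2/N}\|\psi_\lambda\|_\infty,
\]
with $C$ independent of $\lambda\ge\lambda_0$. So $\psi_\lambda=0$ whenever $|D_\lambda|$ is small, and in particular for large $\lambda$.

Let $\bar\lambda$ be the infimum of the $\lambda>0$ such that $\psi_{\lambda'}=0$ for all $\lambda'\ge\lambda$, and suppose that $\bar\lambda>0$. By continuity, $w(z)\le w(z^{\bar\lambda})$ almost everywhere in $\Sigma_{\bar\lambda}$. Moreover $K(z)<K(z^{\bar\lambda})$ on a set of positive measure. Otherwise $K$ would be symmetric about two parallel planes, and hence periodic. By \eqref{refl}, $w(y)<w(y^{\bar\lambda})$ throughout $\Sigma_{\bar\lambda}$. Dominated convergence now gives $|D_\lambda|\to0$ as $\lambda\to\bar\lambda$, which contradicts the definition of $\bar\lambda$.

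Thus $\bar\lambda=0$. The direction of the planes was arbitrary, so $w$ is radial.
\end{proof}

\end{document}
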